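\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\FR}{\mathfrak R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propos}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of Rosenbrock's Theorem over Elementary Divisor Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rosenbrock's theorem recovers the Smith-McMillan form of $G=D-CA^{-1}B$ from the Smith forms of an irreducible system matrix $P=\begin{bsmallmatrix}A&B\\C&D\end{bsmallmatrix}$ and of its block $A$. Dopico, Noferini and Zaballa proved it over every elementary divisor domain. We derive their theorem, in full, from one block matrix identity. Deleting one block row of the identity gives the numerators of $G$, and deleting another gives the denominators. The proof uses only B\'ezout identities, block multiplication and the canonical forms that occur in the statement.
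\end{abstract}

\section{Introduction}

Rosenbrock \cite{Rosen70} described a linear system by a polynomial matrix $P=\begin{bsmallmatrix}A&B\\C&D\end{bsmallmatrix}$ with $A$ nonsingular. Its transfer function is the rational matrix $G=D-CA^{-1}B$. He showed \cite[Chapter 3, Theorem 4.1]{Rosen70} that, when $P$ is irreducible, the numerators and the denominators in the Smith-McMillan form of $G$ are, apart from units, the invariant factors of $P$ and of $A$, respectively. Thanks to this result, known as \emph{Rosenbrock's theorem}, the zeros and poles of a rational matrix can be found by solving eigenvalue problems.

Coppel \cite{Coppel74} extended the theorem to principal ideal domains. Dopico, Noferini and Zaballa \cite[Theorem 3.5]{DNZ} extended it to all elementary divisor domains \cite{kap49}, a class that contains the ring of entire functions and the ring of all algebraic integers.

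The purpose of this paper is to give a simpler proof of the latter theorem. The Smith-McMillan form writes $G$ as a coprime fraction $NQ^{-1}$, and irreducibility provides $X,Y$ with $AX+BY=I$. Then
\[
\begin{bmatrix}A&B\\C&D\\0&I\end{bmatrix}
\begin{bmatrix}X&-A^{-1}BQ\\Y&Q\end{bmatrix}
=\begin{bmatrix}I&0\\CX+DY&N\\Y&Q\end{bmatrix}.
\]
Both tall matrices have left inverses over the ring, and this forces the square one to be unimodular. Block rows 1 and 2 now show that $P$ is equivalent to $I\oplus N$. Block rows 1 and 3 show that $A\oplus I$ is equivalent to $I\oplus Q$. The theorem is read off from these two equivalences.

The earlier arguments known to us all need more preparation. Those in \cite{Rosen70} and \cite[Section 8.3]{Kail80} rest on the theory of equivalence of system matrices (see also \cite{Fuhr77}), as does the recent one by Alam and Ali \cite{AlamAli} for holomorphic matrices. Coppel's rests on a theory of determinantal denominators. One can also argue with the pole and zero modules of Wyman and Sain \cite{WS83}. That route requires one module isomorphism for $A$, another for $P$, and a theorem that recovers invariant factors from the isomorphism class of a module. The proof closest to ours is that of \cite{DNZ}. It constructs a fraction of $G$ from $P$, proves this fraction coprime, and then uses the Smith-McMillan form of a second matrix, $A^{-1}B$, to link its denominator with $A$. We start from a fraction that is already known to be coprime, and so these three steps disappear. Remark \ref{rem.compare} gives a more detailed comparison.

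Section \ref{sec.background} fixes the terminology, Section \ref{sec.proof} contains the proof, and Section \ref{sec.conclusions} concludes. Two standard background facts are proved in Appendix \ref{app}, so that no result of \cite{DNZ} is assumed.

\section{Background material}\label{sec.background}

Let $\FR$ be an integral domain with field of fractions $\F$. A matrix over $\FR$ is called \emph{left invertible}, \emph{right invertible} or \emph{unimodular} if it has a left, right or two-sided inverse \emph{with entries in $\FR$}. Taking determinants shows that a square left invertible matrix is unimodular. For matrices over $\F$, we write $G\sim H$ if $H=UGV$ with $U,V$ unimodular, and we say that $G$ and $H$ are \emph{equivalent}. The symbol $\oplus$ stands for the block diagonal sum, in which empty blocks are allowed. The symbol $\doteq$ stands for equality up to a unit of $\FR$; for diagonal matrices it is understood entry by entry.

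The domain $\FR$ is an \emph{elementary divisor domain} (EDD) if each matrix $H$ over $\FR$ is equivalent to a matrix
\[
S_H=\diag(\alpha_1,\ldots,\alpha_r)\oplus 0,\qquad \alpha_1\mid\cdots\mid\alpha_r,\qquad r=\rank H,
\]
called its \emph{Smith form}. The \emph{invariant factors} $\alpha_i$ are unique up to units, because $\alpha_1\cdots\alpha_k$ is a greatest common divisor of the $k\times k$ minors of $H$ \cite[Lemma 1.12.3]{Fried16}. If $\FR$ is an EDD, each $G\in\F^{p\times m}$ of rank $r$ is equivalent to its \emph{Smith-McMillan form}
\begin{equation}\label{eq.SM}
S_G=\diag\left(\frac{\varepsilon_1}{\psi_1},\ldots,\frac{\varepsilon_r}{\psi_r}\right)\oplus 0_{(p-r)\times(m-r)}.
\end{equation}
Here $\varepsilon_i,\psi_i$ are nonzero elements of $\FR$ with $\gcd(\varepsilon_i,\psi_i)\doteq1$, $\varepsilon_1\mid\cdots\mid\varepsilon_r$ and $\psi_r\mid\cdots\mid\psi_1$; see Appendix \ref{app}.

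Matrices $A\in\FR^{n\times n}$ and $C\in\FR^{p\times n}$ are \emph{right coprime} if factorizations $A=A_0T$ and $C=C_0T$ over $\FR$, with $T$ square, are possible only for unimodular $T$. \emph{Left coprime} matrices are defined by transposition. We need just one property of coprime matrices, the classical B\'ezout identity.

\begin{propos}\label{prop.bezout}
Let $\FR$ be an EDD, $A\in\FR^{n\times n}$, $B\in\FR^{n\times m}$ and $C\in\FR^{p\times n}$. If $A,C$ are right coprime, then $\begin{bsmallmatrix}A\\C\end{bsmallmatrix}$ is left invertible. If $A,B$ are left coprime, then $\begin{bmatrix}A&B\end{bmatrix}$ is right invertible. In particular, if $a,c\in\FR$ and $\gcd(a,c)\doteq1$, then $xa+yc=1$ for some $x,y\in\FR$.
\end{propos}

Finally, a \emph{system matrix} and its \emph{transfer function} are matrices
\begin{equation}\label{eq.PG}
P=\begin{bmatrix}A&B\\C&D\end{bmatrix}\in\FR^{(n+p)\times(n+m)},\qquad G=D-CA^{-1}B\in\F^{p\times m},
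\end{equation}
where $A\in\FR^{n\times n}$ and $\det A\neq0$. We call $P$ \emph{irreducible} if $A,B$ are left coprime and $A,C$ are right coprime.

\section{Rosenbrock's theorem over EDDs}\label{sec.proof}

The work is done in Theorem \ref{thm.key}, which involves no canonical forms. For polynomial matrices its conclusion is a classical consequence of system equivalence \cite[Chapter 8]{Kail80}. Our contribution is the proof by means of \eqref{eq.key}, and several of its ingredients are borrowed. The bordered matrix $M$ occurs in Verghese's definition of strong irreducibility \cite{Ver80}; see \cite[Section 3]{DQV}. Playing two left inverses against each other is the usual way to show that coprime fractions are unique \cite[p.~101]{Coppel74}, \cite[Proposition 3.1]{DNZ}. The closing row operation on $P$ is the one used in \cite[Theorem 3.5]{DNZ}.

\begin{thm}\label{thm.key}
Let $\FR$ be any integral domain and let $P,G$ be as in \eqref{eq.PG}. Let $N\in\FR^{p\times m}$ and $Q\in\FR^{m\times m}$ satisfy $GQ=N$. Suppose that $\begin{bmatrix}A&B\end{bmatrix}$ is right invertible and that $\begin{bsmallmatrix}A\\C\end{bsmallmatrix}$ and $\begin{bsmallmatrix}N\\Q\end{bsmallmatrix}$ are left invertible. Then
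\[
P\sim I_n\oplus N\qquad\text{and}\qquad A\oplus I_m\sim I_n\oplus Q.
\]
\end{thm}

\begin{proof}
The hypotheses give matrices $X,Y,F_1,F_2,H_1,H_2$ over $\FR$ with
\[
AX+BY=I_n,\qquad F_1A+F_2C=I_n,\qquad H_1N+H_2Q=I_m.
\]
Put $K=CX+DY$. Since $DQ-CA^{-1}BQ=GQ=N$, we have, over $\F$,
\begin{equation}\label{eq.key}
\underbrace{\begin{bmatrix}A&B\\C&D\\0&I_m\end{bmatrix}}_{M}\;
\underbrace{\begin{bmatrix}X&-A^{-1}BQ\\Y&Q\end{bmatrix}}_{W}
=\underbrace{\begin{bmatrix}I_n&0\\K&N\\Y&Q\end{bmatrix}}_{M'}.
\end{equation}
The matrices $M$ and $M'$ have entries in $\FR$, and so do their respective left inverses
\[
L=\begin{bmatrix}F_1&F_2&-F_1B-F_2D\\0&0&I_m\end{bmatrix},\qquad
L'=\begin{bmatrix}I_n&0&0\\-H_1K-H_2Y&H_1&H_2\end{bmatrix}.
\]
Thus the square matrix $W=LM'$ has entries in $\FR$, and $(L'M)W=I_{n+m}$. Hence $W$ is unimodular. Deleting from \eqref{eq.key} either the third or the second block row, we obtain
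\[
P\sim\begin{bmatrix}I_n&0\\K&N\end{bmatrix}\qquad\text{and}\qquad
\begin{bmatrix}A&B\\0&I_m\end{bmatrix}\sim\begin{bmatrix}I_n&0\\Y&Q\end{bmatrix}.
\]
Each of the displayed blocks $K$, $B$ and $Y$ shares a block column with an identity matrix, so it is cleared by a unimodular block row operation that changes no other block.
\end{proof}

To obtain Rosenbrock's theorem, we take $N$ and $Q$ from the Smith-McMillan form of $G$ in the standard way (compare \cite[p.~105]{Coppel74} and \cite[Theorem 3.2]{DNZ}).

\begin{thm}[Rosenbrock's theorem over EDDs {\cite[Theorem 3.5]{DNZ}}]\label{thm.main}
Let $\FR$ be an EDD, let $P,G$ be as in \eqref{eq.PG} with $P$ irreducible, and put $r=\rank G$.
\begin{enumerate}
\item Let \eqref{eq.SM} be the Smith-McMillan form of $G$. Denote by $g$ the largest index for which $\psi_g$ is not a unit, with $g=0$ if there is none. Then
\begin{description}
\item[\rm i)] $S_P\doteq I_n\oplus\diag(\varepsilon_1,\ldots,\varepsilon_r)\oplus0_{(p-r)\times(m-r)}$;
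\item[\rm ii)] $g\le n$ and $S_A\doteq I_{n-g}\oplus\diag(\psi_g,\ldots,\psi_1)$.
\end{description}
\item In the other direction, write the Smith forms of $A$ and $P$ as
\[
S_A\doteq\diag(\psi'_n,\ldots,\psi'_1),\qquad
S_P\doteq\diag(\varepsilon'_1,\ldots,\varepsilon'_{n+r})\oplus0_{(p-r)\times(m-r)},
\]
and set $\psi'_i=1$ for $i>n$. Then
\begin{description}
\item[\rm iii)] $\varepsilon'_i\doteq1$ for $1\le i\le n$;
\item[\rm iv)] $\psi'_i\doteq1$ for $r<i\le n$;
\item[\rm v)] $\displaystyle S_G\doteq\diag\left(\frac{\varepsilon'_{n+1}}{\psi'_1},\ldots,\frac{\varepsilon'_{n+r}}{\psi'_r}\right)\oplus0_{(p-r)\times(m-r)}$.
\end{description}
\end{enumerate}
\end{thm}

\begin{proof}
Choose unimodular $U,V$ with $UGV=S_G=E\Psi^{-1}$, where
\[
E=\diag(\varepsilon_1,\ldots,\varepsilon_r)\oplus0_{(p-r)\times(m-r)},\qquad
\Psi=\diag(\psi_1,\ldots,\psi_r)\oplus I_{m-r}.
\]
Set $N=U^{-1}E$ and $Q=V\Psi$, so that $GQ=N$. By Proposition \ref{prop.bezout}, $\begin{bmatrix}A&B\end{bmatrix}$ is right invertible, $\begin{bsmallmatrix}A\\C\end{bsmallmatrix}$ is left invertible, and $x_i\varepsilon_i+y_i\psi_i=1$ for some $x_i,y_i\in\FR$. The last relations give
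\[
\bigl(\diag(x_1,\ldots,x_r)\oplus0_{(m-r)\times(p-r)}\bigr)U\,N
+\bigl(\diag(y_1,\ldots,y_r)\oplus I_{m-r}\bigr)V^{-1}\,Q=I_m.
\]
Therefore Theorem \ref{thm.key} applies. As $N\sim E$ and $Q\sim\Psi$, it yields
\[
P\sim I_n\oplus E\qquad\text{and}\qquad A\oplus I_m\sim I_n\oplus\Psi.
\]
The matrix $I_n\oplus E$ is in Smith form, which proves i). Equating the Smith forms of the two sides of the second equivalence, we get
\[
I_m\oplus S_A\doteq I_{n+m-g}\oplus\diag(\psi_g,\ldots,\psi_1).
\]
There are exactly $g$ nonunit diagonal entries on the right and at most $n$ on the left, so $g\le n$. Removing the first $m$ rows and columns proves ii).

For part 2, compare i) and ii) with the given Smith forms. By uniqueness, i) gives iii) and $\varepsilon'_{n+i}\doteq\varepsilon_i$ for $1\le i\le r$. Likewise, ii) gives $\psi'_i\doteq\psi_i$ for $i\le g$ and $\psi'_i\doteq1$ for $i>g$. Since $g\le r$ and $\psi_i\doteq1$ for $g<i\le r$, items iv) and v) follow.
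\end{proof}

\begin{rem}\label{rem.compare}
The proof in \cite{DNZ} begins with an arbitrary unimodular matrix $\begin{bsmallmatrix}Y_{11}&Y_{12}\\Y_{21}&Y_{22}\end{bsmallmatrix}$ that carries $\begin{bmatrix}A&B\end{bmatrix}$ to $\begin{bmatrix}I_n&0\end{bmatrix}$. It must then show that
\begin{description}
\item[\rm a)] $Y_{22}$ is nonsingular;
\item[\rm b)] $CY_{12}+DY_{22}$ and $Y_{22}$ are right coprime;
\item[\rm c)] the invariant factors of these two matrices are the numerators and denominators of $S_G$, apart from units;
\item[\rm d)] $Y_{22}$ and $A$ have the same nonunit invariant factors.
\end{description}
Step c) is an application of \cite[Theorem 3.2]{DNZ}, the special case of Rosenbrock's theorem for one-sided fractions, which in turn depends on \cite[Proposition 3.1]{DNZ}. Step d) is \cite[Theorem 3.3]{DNZ}. It applies that special case twice more, to a left and to a right fraction of $\pm A^{-1}B$.

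Our $W$ also carries $\begin{bmatrix}A&B\end{bmatrix}$ to $\begin{bmatrix}I_n&0\end{bmatrix}$, but it is built so that $Y_{22}=Q$ and $CY_{12}+DY_{22}=N$. Steps a)--c) then hold by construction, and d) is visible in \eqref{eq.key}. The only new obligation is the unimodularity of $W$, which is settled by the two equalities $W=LM'$ and $(L'M)W=I_{n+m}$.
\end{rem}

\section{Conclusions}\label{sec.conclusions}

Both halves of Rosenbrock's theorem are contained in the identity \eqref{eq.key}, and the same explicit matrix $W$ serves for both:
\[
\begin{bmatrix}I_n&0\\-K&I_p\end{bmatrix}P\,W=I_n\oplus N,\qquad
\begin{bmatrix}I_n&0\\-Y&I_m\end{bmatrix}\begin{bmatrix}I_n&B\\0&I_m\end{bmatrix}(A\oplus I_m)\,W=I_n\oplus Q.
\]
Under the hypotheses of Theorem \ref{thm.key}, these formulas are valid over every integral domain. The elementary divisor property enters only to supply the canonical forms in the statement and to turn coprimeness into B\'ezout identities.

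\appendix
\section{Proofs of two standard facts}\label{app}

Both arguments are well known; compare \cite[Section 2 and Appendices A and B]{DNZ}.

\begin{proof}[Proof of Proposition \ref{prop.bezout}]
The Smith form gives $\begin{bsmallmatrix}A\\C\end{bsmallmatrix}=U\begin{bsmallmatrix}I_n\\0\end{bsmallmatrix}T$ with $U$ unimodular and $T\in\FR^{n\times n}$. By coprimeness $T$ is unimodular, so $T^{-1}\begin{bmatrix}I_n&0\end{bmatrix}U^{-1}$ is a left inverse over $\FR$. The second assertion follows by transposition, and the third is the case $n=p=1$.
\end{proof}

\begin{proof}[Existence of the form \eqref{eq.SM}]
Take $0\ne\varphi\in\FR$ such that $\varphi G$ has entries in $\FR$, and let $\alpha_1\mid\cdots\mid\alpha_r$ be the invariant factors of $\varphi G$. The Smith form of the row $\begin{bmatrix}\alpha_i&\varphi\end{bmatrix}$ shows that it is a multiple of a row $\begin{bmatrix}\varepsilon_i&\psi_i\end{bmatrix}$ of a unimodular matrix. Hence $\alpha_i/\varphi=\varepsilon_i/\psi_i$ and $x_i\varepsilon_i+y_i\psi_i=1$ for some $x_i,y_i\in\FR$. From $\alpha_i\mid\alpha_{i+1}$ we get $\varepsilon_i\psi_{i+1}\mid\varepsilon_{i+1}\psi_i$. Multiplying the $i$th B\'ezout identity by $\varepsilon_{i+1}$ now gives $\varepsilon_i\mid\varepsilon_{i+1}$, and multiplying the $(i+1)$st by $\psi_i$ gives $\psi_{i+1}\mid\psi_i$.
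\end{proof}

\end{document}
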